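# The extended-graded cohomology of complex projective spaces for cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costenoble, Hudson and Tilson computed the cohomology of complex projective spaces with linear $C_2$-action, graded on representations of the fundamental groupoid. We determine exactly which finite abelian groups satisfy their freeness theorem, for Burnside coefficients and for every constant ring of coefficients. We give bases and the ring structure for every cyclic group with field coefficients, for $C_{p^2}$ with integer coefficients, and for $C_p$ with Burnside coefficients. We also prove freeness for all flag manifolds of all cyclic groups, with field coefficients.

## 1. Introduction

Let $G$ be a finite abelian group with character group $\hat G$. Let $V=\bigoplus_\chi\chi^{\oplus n_\chi}$ be a complex representation of dimension $n\ge1$, and regard $\mathbb P(V)$ as a subspace of $B=B_GU(1)$. Write $\omega$ for the tautological line bundle and $t=c_1(\omega^\vee)$.

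For $\gamma\in RO(\Pi X)$, let $H^\gamma(X;R)$ be the unreduced ordinary cohomology of Costenoble and Waner [CW]. The coefficients $R$ are either the Burnside Green functor $A$ or the constant Green functor of a commutative ring $k$. Let $\mathbb H$ be the $RO(G)$-graded cohomology of a point.

The groups $H^{\gamma+\alpha}(X;R)$, for $\alpha\in RO(G)$, are the homotopy groups of an $HR$-module $C(X;\gamma)$, the spectrum of sections of $HR^\gamma$. Call a finite $G$-complex $X$ **$R$-free** if, for every $\gamma$, this module is a finite wedge of modules $\Sigma^\alpha HR$. Equivalently, the Mackey-functor-valued cohomology is free on classes at level $G/G$.

### Previous results

Costenoble, Hudson and Tilson [CHT] proved that $\mathbb P(V)$ is $A$-free for $G=C_2$ and presented its cohomology ring. Costenoble [C] treated the infinite space $B$ for groups of prime order. The later computations in the extended grading, for $BU(2)$, $BT^2$ and quadrics [CH] and for $BO(1)$ [BLMPT], all have $G=C_2$.

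In the smaller $RO(G)$-grading, Lewis [L] treated $\mathbb P(V)$ for $G=C_p$. For general cyclic groups, Basu, Dey and Karmakar [BDK] proved freeness with constant coefficients when $V$ is a multiple of the regular representation. They also described the ring for groups of prime power order.

Freeness theorems for even cell complexes are known for $C_p$ [FL], and for cyclic groups of odd square-free order under an ordering condition on the cells [BG]. With Burnside coefficients, such theorems are known to fail for $C_{p^2}$ and $C_p\times C_p$ [FL].

### Results

**Theorem 1.** *Let $G$ be a finite abelian group.*

(a) *Every $\mathbb P(V)$ is $k$-free if and only if, for each prime $p$ not invertible in $k$, the Sylow $p$-subgroup is cyclic, and either its order is at most $p^2$ or $pk=p^2k$.*

(b) *Every $\mathbb P(V)$ is $A$-free if and only if $|G|$ is $1$ or a prime.*

Thus freeness over all fields characterizes the cyclic groups. Freeness over $\mathbb Z$ characterizes the cyclic groups of cube-free order.

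To describe the rings, fix a prime $p$. Assume that the Sylow $p$-subgroup $P$ is cyclic of order $p^r$ and that $[G:P]$ is invertible in $k$. Let $P_i\le P$ have order $p^i$. Choose $\lambda\in\hat G$ of order $p^r$, put $\lambda_i=\lambda^{p^i}$, and let $e_i\in\mathbb H^{\lambda_i}$ be its Euler class.

Let $T$ be the rooted tree whose vertices at level $i$ are the characters of $P_i$, with $v\le v'$ if $v$ is a restriction of $v'$. Let $T^+$ be $T$ without its root. A vertex $v$ at level $i$ labels a component of $B^{P_i}$. Write $|\gamma|_v$ for the real dimension of the $P_i$-fixed part of the fibre of $\gamma$ there. We use the following notation.

- For $\chi\in\hat G$, put $\chi_i=\chi|_{P_i}$. Let $[\chi]\in\mathbb Z^{T^+}$ be the indicator function of $\{\chi_1,\dots,\chi_r\}$.
- For $f\in\mathbb Z^{T^+}$, put $f|\chi=(f(\chi_1),\dots,f(\chi_r))$.
- For $g\in\mathbb Z^r$, let $\bar g\in\mathbb Z^{T^+}$ take the value $g_i$ on level $i$.
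- The symbol $\succeq$ denotes the lexicographic order on $\mathbb Z^r$.

Suppose $(\gamma_\chi)_{\chi\in\hat G}$ are virtual complex representations such that $\gamma_\chi$ and $\gamma_\eta$ agree on $\ker(\chi\eta^{-1})$. They define a *complex grading* in $RO(\Pi B)$, with fibre $\gamma_\chi$ at lines isomorphic to $\chi$. No choices arise, since equivariant unitary groups are connected.

For $v$ at level $i\ge 1$, let $\Omega_v$ be the complex grading with fibre $\lambda_{i-1}-\lambda_i$ when $\chi_i=v$, and fibre $0$ otherwise. Then $|\Omega_v|_v=-2$, and $|\Omega_v|_{v'}=0$ for $v'\neq v$. Put $\Omega(f)=\sum f(v)\Omega_v$ and
$$\Lambda=\Big(RO(G)\oplus\bigoplus_{v\in T^+}\mathbb Z\Omega_v\Big)\Big/\Big(\sum_{\operatorname{level}v=i}\Omega_v=\lambda_{i-1}-\lambda_i,\ \ 1\le i\le r\Big).$$

Define a monoid of formal Laurent monomials
$$\mathcal M_V=\{c^m\zeta^f:\ m\in\mathbb N^{\hat G},\ f\in\mathbb Z^{T^+},\ f|\chi\succeq0\text{ whenever }m_\chi<n_\chi\},$$
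with $\deg\zeta_v=\Omega_v$ and $\deg c_\chi=2+\Omega(1-[\chi])$.

**Theorem 2.** *Assume in addition that $r\le2$ or $pk=p^2k$.*

(a) *For each $\gamma\in RO(\Pi\mathbb P(V))$ there are $\gamma'\in\Lambda$ and an invertible class in $H^{\gamma-\gamma'}(\mathbb P(V);k)$.*

(b) *There are classes $w^g\in\mathbb H$, for $g\succeq0$, such that $\bigoplus_{\gamma\in\Lambda}H^\gamma(\mathbb P(V);k)$ is the quotient of the monoid algebra $\mathbb H[\mathcal M_V]$ by the relations*
$$c^m\zeta^f=0\quad\text{if }m_\chi\ge n_\chi\text{ for all }\chi,\tag{R1}$$
$$\zeta^{\bar g}=w^g,\tag{R2}$$
$$c_\chi\prod_{j>i}\zeta_{\chi_j}-c_\eta\prod_{j>i}\zeta_{\eta_j}=\ell\,e_i\prod_{\substack{1\le\operatorname{level}v\le i\\ v\not\le\chi_i}}\zeta_v.\tag{R3}$$
*In* (R3), *$i$ is the largest level with $\chi_i=\eta_i$, and $\chi\eta^{-1}=\lambda_i^\ell$ on $P$.*

(c) *Given $f\in\mathbb Z^{T^+}$, start with $f_1=f$ and $V_1=V$. Choose $\chi^{(j)}$ occurring in $V_j$ so that $g^{(j)}=f_j|\chi^{(j)}$ is lexicographically least. Put $V_{j+1}=V_j-\chi^{(j)}$ and $f_{j+1}=f_j+[\chi^{(j)}]$. Then*
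$$b_j=c_{\chi^{(1)}}\cdots c_{\chi^{(j-1)}}\,\zeta^{f_j-\overline{g^{(j)}}},\qquad 1\le j\le n,$$
*is a basis in the gradings $\Omega(f)+RO(G)$. The underlying class of $b_j$ is $t^{j-1}$.*

This covers every representation of every cyclic group over every field; in characteristic zero, take $p\nmid|G|$. For $r\ge2$ a new kind of divisibility appears: $\zeta_v$ is infinitely divisible by every $\zeta_{v'}$ with $v'>v$.

**Theorem 3.** *Let $G=C_p$ and write $\chi=\lambda^{j(\chi)}$. Then $\mathbb P(V)$ is $A$-free, on the basis constructed in §5. The group $H^\gamma(\mathbb P(V);A)$ consists of the tuples $(x,(h_\chi))$ with*
$$x\in H^\gamma(\mathbb P(V);\mathbb Z),\qquad h_\chi\in\mathbb Z[t]/(t^{n_\chi})\text{ of degree }|\gamma|_\chi,\qquad h_\chi\equiv\varphi_\chi(x)\pmod p.$$
*Products are componentwise. The ring map $\varphi_\chi$ extends the fixed-point map of $\mathbb H$. It is given by (5.1) on the units of Theorem 2(a), and on monomials by*
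$$\varphi_\chi(c^m\zeta^f)=\begin{cases}t^{m_\chi}\prod_{\eta\ne\chi}(j(\eta)-j(\chi))^{m_\eta}&f(\chi)=0,\\0&f(\chi)\ne0.\end{cases}$$

For $p=2$ this recovers the description in [CHT]. For odd $p$, abstract freeness is close to the theorem of [FL]; the contribution is the basis and the ring.

**Theorem 4.** *Let $G$ be cyclic and $k$ a field. Every finite $G$-complex built by attaching discs of complex representations is $k$-free. In particular, all Grassmannians and flag manifolds of $V$ are $k$-free.*

Theorem 4 is purely additive. We do not compute the non-free modules found in Theorem 1.

We use the standard properties of the theory [CW; CHT, §2]: representability, products, Thom isomorphisms and the resulting Gysin maps. Classes in complex gradings are central. A basis remains a basis under restriction to a subgroup and under extension of coefficients.

## 2. Orientation classes

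In §§2–4 the coefficients are $k$, the group $P$ is cyclic, and $[G:P]$ is invertible in $k$. This section does not use the additional hypothesis of Theorem 2.

**Lemma 2.1.** *Let $X$ be a finite $G$-complex. Suppose $\dim\gamma_x^H\le d$ for all $H\le P$ and $x\in X^H$. Then $H^\gamma(X)\to H^\gamma(X\times EG)$ is bijective if $d\le0$. It is injective if $d\le2$ and $k$ is torsion-free.*

*Proof.* Let $Q$ be the cofibre of $Hk\to F(EG_+,Hk)$. Then $\pi^H_{-j}Q=\tilde H^j(BH;k)$. This vanishes for $j\le0$, and for $j\le1$ if $k$ is torsion-free.

A cell $G/H\times D^j$ contributes $[S^{j-\gamma_x},Q]^H$ to $Q^\gamma(X)$. This group injects into the corresponding group for $H\cap P$, because the index is invertible. As an $(H\cap P)$-spectrum, $S^{j-\gamma_x}$ is $(-d)$-connective, since all its geometric fixed points are. Hence $Q^\gamma(X)=0$ for $d\le0$, and for $d\le1$ in the torsion-free case. Apply this to $\gamma$ and $\gamma-1$. ∎

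Call $\gamma$ *oriented* if its integral orientation system on $X_{hG}$ has been trivialized. Then $H^\gamma(X\times EG)=H^{\dim\gamma}(X_{hG};k)$. Complex gradings are canonically oriented.

Suppose $X$ is connected and $\gamma$ is oriented of dimension $0$, with $d=0$. Lemma 2.1 gives
$$H^\gamma(X)=k\cdot u(\gamma),\qquad H^{\gamma-1}(X)=0,\tag{2.1}$$
where $u(\gamma)$ is the unique class with underlying class $1$. These classes are natural and multiplicative. In particular, $u(\gamma)$ is invertible if all the fixed dimensions in Lemma 2.1 are zero. Related classes appear in [C] and [BLMPT].

*Proof of Theorem 2(a).* Subtract from $\gamma$ its fibre at a fixed point. Since $\mathbb P(V)$ is simply connected, that point carries $\pi_1(\mathbb P(V)_{hG})$. So $\gamma$ is now oriented of dimension $0$.

In an oriented even-dimensional virtual representation of $P$, the sign representation and the trivial representation both have even multiplicity. Hence all its fixed dimensions are even. Every component of every fixed set of $\mathbb P(V)$ contains a $G$-fixed point, so each $|\gamma|_v$ is even where it is defined.

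Put $f(v)=-|\gamma|_v/2$ at those vertices and $f(v)=0$ elsewhere. Then $u(\gamma-\Omega(f))$ is invertible. ∎

Define
$$\zeta_v=u(\Omega_v),\qquad w_i=u(\lambda_{i-1}-\lambda_i),\qquad z_i=w_{i+1}\cdots w_r=u(\lambda_i-2).$$
The product of the $\zeta_v$ at level $i$ is $w_i$.

The bundle $L_\chi=\operatorname{Hom}(\omega,\chi)$ has the same fixed dimensions at all vertices as $\deg c_\chi$. We use the unit $u(\deg c_\chi-L_\chi)$ to move its Euler class, and the corresponding Gysin maps, into that degree. The resulting Euler class is $c_\chi$.

Relation (R3) holds, as do
$$e_iw_i=p\,e_{i-1},\qquad p^{r-i}e_i=0,\qquad u(\lambda-\lambda^j)\,e(\lambda^j)=j\,e_0\quad(p\nmid j).\tag{2.2}$$
Indeed, it suffices to check them over $\mathbb Z[1/[G:P]]$. All the degrees have fixed dimensions at most $2$, so by Lemma 2.1 we may check them in Borel cohomology. There $u(\gamma)\mapsto1$, $e_i\mapsto p^ic_1(\lambda)$ and $c_\chi\mapsto t+c_1(\chi)$, and the identities follow.

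## 3. Construction of the monomials

From now until the end of §4, assume $r\le2$ or $pk=p^2k$. This hypothesis enters only through the next lemma.

**Lemma 3.1.** *There are classes $w_{i,s}\in\mathbb H$, for $s\ge0$, with $w_{i,0}=w_i$ and $z_iw_{i,s+1}=w_{i,s}$.*

*Proof.* Since $z_r=1$, we may assume $i<r$. We claim that $e_i^2w_i=0$. If $pk=p^2k$, then $p\in p^rk$, so $e_iw_i=pe_{i-1}=0$. If $r\le2$, then $i=r-1$, so $e_i^2w_i=pe_ie_{i-1}=0$.

The cofibre sequence $S(2\lambda_i)_+\to S^0\to S^{2\lambda_i}$ now shows that $w_i$ lifts to a class $\tilde w_i$ in the homotopy of $S(2\lambda_i)_+\wedge Hk$. The only isotropy group of $S(2\lambda_i)$ is $\ker\lambda_i$, on which $z_i$ restricts to $1$. So $z_i$ acts invertibly on this module. Let $w_{i,s}$ be the image of $z_i^{-s}\tilde w_i$. ∎

Fix these classes. For $v\in T^+$ put $z_v=\prod_{v'>v}\zeta_{v'}$.

**Lemma 3.2.** *On $\mathbb P(V)$ there are classes $\zeta_{v,s}$, natural under linear embeddings, such that*
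$$\zeta_{v,0}=\zeta_v,\qquad z_v\zeta_{v,s+1}=\zeta_{v,s},\qquad\prod_{\operatorname{level}v=i}\zeta_{v,s}=w_{i,s}.$$

*Proof.* Call classes $x\in H^\alpha$ and $y\in H^\beta$ in complex gradings *coprime* if, at each $G$-fixed point, one of them restricts to a unit. The square of parametrized spectra given by multiplication by $x$ and $y$ is then cartesian on every fibre, because each component of each fixed set contains a $G$-fixed point. We obtain an exact sequence
$$H^{\gamma+\alpha+\beta-1}\to H^\gamma\xrightarrow{(x,y)}H^{\gamma+\alpha}\oplus H^{\gamma+\beta}\xrightarrow{(y,-x)}H^{\gamma+\alpha+\beta}.\tag{3.1}$$
In both uses below $\gamma+\alpha+\beta=\deg w_i$, so the first group vanishes by (2.1).

For a set $S$ of level-$i$ vertices with complement $S^c$, put $\zeta_S=\prod_{v\in S}\zeta_v$ and $z_S=\prod_{v\in S}z_v$. At a fixed line of type $\chi$, the class $\zeta_{S^c}$ restricts to $1$ if $\chi_i\in S$, and $z_S$ restricts to $1$ otherwise. So $z_S^s$ and $\zeta_{S^c}$ are coprime. Also
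$$\zeta_{S^c}\zeta_S=w_i=z_S^s\cdot w_{i,s}z_{S^c}^s.$$
By (3.1) there is a unique class $\zeta_{S,s}$ with
$$z_S^s\zeta_{S,s}=\zeta_S,\qquad\zeta_{S^c}\zeta_{S,s}=w_{i,s}z_{S^c}^s.\tag{3.2}$$
Uniqueness gives naturality and $z_S\zeta_{S,s+1}=\zeta_{S,s}$. When $S$ is the whole level, $\zeta_{S,s}=w_{i,s}$.

It remains to show that $\zeta_{S,s}\zeta_{S',s}=\zeta_{S\cup S',s}$ for disjoint $S,S'$. The product clearly satisfies the first equation of (3.2). For the second, let $S''=(S\cup S')^c$ and
$$D=\zeta_{S''}\zeta_{S,s}\zeta_{S',s}-w_{i,s}z_{S''}^s.$$
Equations (3.2) give $z_S^sD=z_{S'}^sD=0$. These two multipliers are coprime, so $D=0$ by (3.1). Take $\zeta_{v,s}=\zeta_{\{v\},s}$. ∎

Let $\mathcal L$ be the monoid of all $f$ with $f|\chi\succeq0$ for every $\chi\in\hat G$.

**Lemma 3.3.** *The functions $1_v-s1_{>v}$ generate $\mathcal L$. Sending them to $\zeta_{v,s}$ defines a monoid homomorphism $f\mapsto\zeta^f$.*

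*Proof.* Let $U$ be the set of minimal vertices of the support of $f\in\mathcal L$. Then $f>0$ on $U$. For large $s$ we can therefore write $f=\sum_{v\in U}(1_v-s1_{>v})+h$ with $h\ge0$. This proves generation.

Now take any product of generators with total exponent $f$. The minimal vertices among its factors are exactly those of $U$. For each $v\in U$, select one factor $\zeta_{v,s_v}$ and rewrite it as $\zeta_{v,s}z_v^{s-s_v}$.

Each remaining factor $\zeta_{v',s'}$ has $v'\ge v$ for some $v\in U$, so $z_{v'}$ divides $z_v$. For large $s$ we may thus replace $z_{v'}^{s'}\zeta_{v',s'}$ by $\zeta_{v'}$ for all these factors. The product becomes $\prod_{v\in U}\zeta_{v,s}\prod_{v'}\zeta_{v'}^{h(v')}$, which depends only on $f$ and $s$. ∎

The same argument for a single chain defines $w^g$, for $g\succeq0$, from the $w_{i,s}$. Relation (R2) holds on generators by Lemma 3.2, and hence in general.

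Next let $W\ne0$, and suppose $f|\chi\succeq0$ only for the $\chi$ occurring in $W$. Let $T_W$ consist of the restrictions of those characters. For $v\notin T_W$, the class $\zeta_v$ is a unit on $\mathbb P(W)$. Choose $h\ge0$, supported outside $T_W$, with $f+h\in\mathcal L$, and set
$$\zeta_W^f=\zeta^{f+h}(\zeta^h)^{-1}.$$
This is independent of $h$, multiplicative in $f$, and compatible with restriction. Its underlying class is $1$.

Finally, let $c^m\zeta^f\in\mathcal M_V$. Put $m'_\chi=\min(m_\chi,n_\chi)$, and let $W\subset V$ have multiplicities $n_\chi-m'_\chi$. With $\iota\colon\mathbb P(W)\to\mathbb P(V)$ the inclusion, define
$$\theta_V(c^m\zeta^f)=c^{m-m'}\iota_!(\zeta_W^f).$$
This is zero if $W=0$, which gives (R1). It does not depend on the embedding, because the space of equivariant linear embeddings is connected.

**Lemma 3.4.** *The map $\theta_V$ is multiplicative. If $n_\chi>0$ and $i\colon\mathbb P(V-\chi)\to\mathbb P(V)$ is the inclusion, then*
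$$\theta_V(c_\chi M)=i_!\theta_{V-\chi}(M),\qquad i^*\theta_V(M')=\theta_{V-\chi}(M')$$
*for $M\in\mathcal M_{V-\chi}$ and $M'\in\mathcal M_V\subset\mathcal M_{V-\chi}$.*

*Proof.* The first formula follows from functoriality of Gysin maps and the projection formula.

For the second, write $M'=c^m\zeta^f$. If $m_\chi<n_\chi$, choose $W$ transverse to $V-\chi$ and use base change. Otherwise $W\subset V-\chi$, and we use that $i^*i_!$ is multiplication by $c_\chi$.

By induction on $n$, these formulas give
$$\theta_V(c_\chi MM')=i_!\big(\theta_{V-\chi}(M)\cdot i^*\theta_V(M')\big)=\theta_V(c_\chi M)\,\theta_V(M').$$
If neither factor involves a $c_\chi$ with $n_\chi>0$, multiplicativity is that of $\zeta_V^f$. ∎

## 4. Proof of Theorem 2(b) and (c)

Let $\mathcal A_V$ be the algebra presented in (b). By §§2–3, $\theta_V$ maps $\mathcal A_V$ to the cohomology. Fix $f$ and put $\chi=\chi^{(1)}$. Subtracting $\overline{g^{(1)}}$ from $f$, we may assume
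$$f|\chi=0,\qquad f|\eta\succeq0\text{ for all }\eta\text{ occurring in }V.$$
Then $b_1=\zeta^f$.

**The $b_j$ form a basis of the cohomology.** As in [CHT], we induct using hyperplanes. The complement of $\mathbb P(V-\chi)$ contracts equivariantly to the point $\mathbb P(\chi)$. With $\gamma=\Omega(f)$, this gives a cofibre sequence of $Hk$-modules
$$C(\mathbb P(V-\chi);\gamma-\deg c_\chi)\xrightarrow{i_!}C(\mathbb P(V);\gamma)\to C(\mathbb P(\chi);\gamma)=Hk.$$
The class $b_1$ restricts to $1\in H^0(\mathbb P(\chi))=k$, so the sequence splits.

Modulo $RO(G)$ we have $\gamma-\deg c_\chi\equiv\Omega(f+[\chi])$. By induction the first term is free, and by Lemma 3.4 its basis maps to $b_2,\dots,b_n$. This proves (c).

**The $b_j$ span $\mathcal A_V$ in these gradings.** Multiplication by $c_\chi$ takes relations to relations, so it induces a map $\mathcal A_{V-\chi}\to\mathcal A_V$. Its image $I$ is spanned by the monomials with $m_\chi>0$. Since $\mathcal A_0=0$, by induction it suffices to show that every monomial $M=c^m\zeta^h$ with degree in $\Omega(f)+RO(G)$ lies in $I+\mathbb Hb_1$.

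We may assume $m_\chi=0$, so $h|\chi\succeq0$. The degree condition says that
$$h=f+\hat m+\bar g\ \text{ for some }g\in\mathbb Z^r,\qquad\text{where }\hat m=\sum_\eta m_\eta[\eta].$$
We induct on $\sum m_\eta$. If $m=0$, then $g=h|\chi\succeq0$, and $M=w^gb_1$ by (R2).

Otherwise, choose $\eta$ with $m_\eta>0$ whose path agrees with that of $\chi$ up to the greatest possible level $i$. Let $\pi$ be the indicator function of $\{\eta_j:j>i\}$. We claim that
$$M'=M/(c_\eta\zeta^\pi)\in\mathcal M_V.$$
Let $\psi$ be a character whose $c$-exponent in $M'$ is less than $n_\psi$. We must check that $(h-\pi)|\psi\succeq0$.

- If $i=r$, then $\pi=0$. The only possible new condition is at $\psi=\eta$, where $h|\eta=h|\chi\succeq0$.
- If $i<r$ and $\psi_{i+1}\ne\eta_{i+1}$, then $\psi\ne\eta$ and $\pi|\psi=0$. The condition is inherited from $M$.
- If $i<r$ and $\psi_{i+1}=\eta_{i+1}$, then
$$(h-\pi)|\psi=h|\chi+f|\psi+\big((\hat m-\pi)|\psi-\hat m|\chi\big).$$
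The first two terms are $\succeq0$. The last vanishes at levels at most $i$. At levels $j>i$ it is nonnegative, because $\hat m\ge\pi$, and $\hat m(\chi_j)=0$ by maximality of $i$.

This proves the claim. Now multiply (R3) by $M'$. This expresses $M$, modulo $I$, as an $\mathbb H$-multiple of a monomial with smaller $\sum m_\eta$, completing the induction.

The spanning set $b_1,\dots,b_n$ maps to a basis, so $\theta_V$ is an isomorphism. ∎

## 5. Proof of Theorem 3

Let $\langle N\rangle$ be the Mackey functor with value $N$ at $G/G$ and zero elsewhere. It represents $H^{\gamma^G}(X^G;N)$; see [CHT, §2.5].

The ring $A(C_p)$ consists of the pairs of integers congruent modulo $p$. So there is an exact sequence
$$0\to A\to\underline{\mathbb Z}\oplus\langle\mathbb Z\rangle\to\langle\mathbb Z/p\rangle\to0.$$
The fixed set of $\mathbb P(V)$ is a disjoint union of projective spaces, so reduction modulo $p$ is onto in its cohomology. The long exact sequence therefore breaks into short exact sequences. This gives the stated fibre product of rings.

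The fixed-point map sends the Euler class of a bundle to the Euler class of its fixed subbundle. By (2.2), it sends $u(\lambda-\lambda^j)$ to $j$. Thus, if all fixed dimensions of an oriented grading $\delta$ vanish, and its oriented fibre at $\chi$ is identified with $\sum_{j=1}^{p-1}g_j\lambda^j$, then
$$\varphi_\chi(u(\delta))=\prod_j j^{-g_j}.\tag{5.1}$$

It follows that $\varphi_\chi(c_\chi)=t$, and that $\varphi_\chi(c_\eta)=j(\eta)-j(\chi)$ and $\varphi_\chi(\zeta_\eta)=1$ for $\eta\ne\chi$. Also $\varphi_\chi(\zeta_\chi)=0$ for degree reasons. This gives the formula for monomials with $m_\chi<n_\chi$. If $m_\chi\ge n_\chi$, the monomial is pushed forward from a subspace missing the $\chi$-component, and both sides vanish.

To construct a basis in gradings $\gamma+RO(G)$, choose $\chi$ occurring in $V$ with $|\gamma|_\chi$ maximal. The integral class $u(\gamma-\gamma_\chi)$ is defined by (2.1), and restricts to $1$ at $\mathbb P(\chi)$. Lift it to a tuple with $h_\chi=1$. The lift restricts to $1\in A(G)$, so it splits the Gysin sequence of §4 with $A$ coefficients. Together with the push-forward of a basis for $\mathbb P(V-\chi)$, it is a basis. ∎

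For $p=2$, lift $c^m\zeta^f$ by taking $h_\chi=t^{m_\chi}$ if $f(\chi)=0$, and $h_\chi=0$ otherwise. These lifts are multiplicative. In the notation of [CHT], relations (R2) and (R3) lift to
$$\zeta_0\zeta_1=\xi,\qquad\zeta_1\hat c_{\chi\omega}-(1-\kappa)\zeta_0\hat c_\omega=e^2.$$
Since $1-\kappa$ is a unit, §4 applies unchanged. This yields their description, written with the dual Euler classes.

## 6. Proof of Theorem 1

### Sufficiency

Part (b) follows from Theorem 3, the trivial group being classical.

For (a), let $S$ be the set of primes dividing $|G|$ that are not invertible in $k$. If $S$ is empty, apply Theorem 2 with $r=0$. Otherwise, for each $p\in S$, Theorem 2 applies over $k_p=k[1/q:q\in S\setminus\{p\}]$.

As in §2, assume that $\gamma$ is oriented of dimension $0$. Over $k_p$ we obtain a basis $b_j^{(p)}$ with underlying classes $t^{j-1}$ and degrees $\gamma+2(j-1)+\beta_j^{(p)}$. Here $\beta_j^{(p)}$ is a zero-dimensional combination of characters of $p$-power order. Hence $u(\beta_j^{(p)})$ is a unit over $k_q$ for $q\ne p$. Multiplying by these units, we make the degree of $b_j^{(p)}$ independent of $p$.

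Cohomology over $k_p$ is a localization of cohomology over $k$. Clearing denominators gives classes $\tilde b_j^{(p)}$ over $k$ that map to $D_pb_j^{(p)}$ and have underlying class $D_pt^{j-1}$. We may arrange that the prime divisors of $D_p$ are exactly $S\setminus\{p\}$, and that each of them divides $\tilde b_j^{(p)}$.

Choose integers $N_p$ with $\sum N_pD_p=1$, and set $b_j=\sum_pN_p\tilde b_j^{(p)}$. Then $b_j$ has underlying class $t^{j-1}$, and $b_j\equiv b_j^{(p)}$ modulo $p$ over $k_p$.

Let $Z$ be the cofibre of the map from a free module defined by the $b_j$. We have $Z/p=0$ for $p\in S$, so $|G|$ acts invertibly on $Z$. But $Z$ is a nonequivariantly contractible $Hk$-module, so restriction and transfer show that $|G|$ kills its homotopy groups. Hence $Z=0$.

### Necessity

Let $K\le G$, let $\nu\in\hat K$, and let $\delta=(\nu-1)\delta'$ be a virtual complex representation of $K$. On $X=\mathbb P(1\oplus\nu)$, the grading $\gamma=(\omega-1)\otimes\delta'$ has fibres $0$ and $\delta$ at the two poles. Both $\nu$ and $\delta'$ extend to $G$. So it suffices to find such data for which $C(X;\gamma)$ is not free over $K$.

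For constant coefficients, localize $k$ at a maximal ideal containing the prime $p$ at which the condition fails. If $pk\ne p^2k$, choose the ideal so that this remains true.

For $H\le K$, restriction to $H$ followed by a change of coefficients gives a fixed-point map $\varphi^H$. For $A$ its target is $H^*(X^H;\mathbb Z)$. For $k$, and $H$ a $p$-group, its target is $H^*(X^H;k/p)$. These maps take bases to bases.

Suppose a basis exists. Let $x$ be its member of underlying degree $0$, scaled to have underlying class $1$. Its restrictions to the poles are classes $y_0\in\mathbb H^\alpha$ and $y_\infty\in\mathbb H^{\alpha+\delta}$, where $\dim\alpha=0$. Each $\varphi^H(x)$ is nonzero.

For $H$ of prime order, we claim that
$$\max\big(\dim\alpha^H,\dim(\alpha+\delta)^H\big)=0.\tag{6.1}$$
The maximum is not negative, since $\varphi^H(x)\ne0$. Suppose one of the two classes $y$ had degree $\beta$ with $\dim\beta^H>0$. Restrict to $H$ and pass to a field of characteristic $|H|$. Lemma 2.1 gives a class of degree $-\beta$ with underlying class $1$, and this class is an inverse of $y$. This contradicts $\varphi^H(y)=0$, and proves (6.1).

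**Case 1: $K=C_p\times C_p$, with coefficients $k$ or $A$.** Let $\nu,\mu$ generate $\hat K$, and take $\delta=\mu-\mu\nu$. By (6.1), $\dim\alpha^H=-2$ for $H=\ker\mu$, and $\dim\alpha^H=0$ for the other subgroups of order $p$. Since $\varphi^K(x)\ne0$, also $\dim\alpha^K=0$. This contradicts the identity
$$\dim\alpha-\dim\alpha^K=\sum_{|H|=p}(\dim\alpha^H-\dim\alpha^K),$$
which is immediate on irreducible representations.

**Case 2: $K=C_{p^3}$, with $p\notin p^2k$.** Use the notation of §2 for $K$. Take $\nu=\lambda$ and $\delta=\lambda_0-3\lambda_1+2\lambda_2$. The fixed dimensions of $\delta$ for $P_1,P_2,P_3$ are $-2,4,0$.

By (6.1) and the nonvanishing of each $\varphi^H(x)$, those of $\alpha$ are $(0,-4,0)$ or $(0,0,0)$. In particular $\alpha$ is orientable. After multiplying by a unit, $\alpha=2\lambda_1-2\lambda_2$ or $\alpha=0$.

If $\alpha=2\lambda_1-2\lambda_2$, then $y_\infty=w_1$. Since $e_1w_1=pe_0$ and $\varphi^{P_2}(e_1)=1$, we get $\varphi^{P_2}(y_\infty)=0$. Also $\varphi^{P_2}(y_0)=0$ for degree reasons. This contradicts $\varphi^{P_2}(x)\ne0$.

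If $\alpha=0$, multiply $y_\infty$ by the $p$th power map $S^{\lambda_0}\to S^{\lambda_1}$. This gives a class $y$ of degree $2\lambda_2-2\lambda_1$ with underlying class $p$. The degree is inflated from $K/P_1$, and $(Hk)^{P_1}=Hk$, so we may regard $y$ as a class for $K/P_1\cong C_{p^2}$.

Now $e_1^2y$ lies in the equivariant homology group $\tilde H_0(S^{2\lambda_2};k)$, which is generated by $e_2^2$. In the Borel group $H^4(BC_{p^2};k)=k/p^2$, the class $e_1^2y$ maps to $p$, while $e_2^2$ maps to $p^2=0$. So $p\in p^2k$, a contradiction.

Cases 1 and 2 complete the proof of (a).

**Case 3: $K=C_{p^2}$, with coefficients $A$.** Take $\lambda$ faithful, $\nu=\lambda^p$ and $\delta=\lambda^{1+p}-\lambda$. By (6.1) and $\varphi^K(x)\ne0$, all fixed dimensions of $\alpha$ vanish. So $\alpha$ is a sum of differences of characters with equal kernels. Power maps then give $y'\in\mathbb H^{-\alpha}$ with underlying class prime to $p$.

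Choose $s$ with $s(1+p)\equiv1\pmod{p^2}$. The $s$th power map gives $y''\in\mathbb H^{-\delta}$, with underlying class $s$ and $\varphi^{C_p}(y'')=1$.

Since $X^{C_p}=X$ is connected, $y_0$ and $y_\infty$ have the same underlying class and the same image under $\varphi^{C_p}$. Thus $y_0y'$ and $y_\infty y'y''$ are elements of $A(K)$ whose marks at $e$ and $C_p$ are $(a,b)$ and $(sa,b)$, with $p\nmid a$. For any $K$-set these two marks are congruent modulo $p^2$. Hence $s\equiv1\pmod{p^2}$, a contradiction.

**Case 4: $K=C_{pq}$ with $p\ne q$, and coefficients $A$.** Take $\nu=\lambda$ faithful and $\delta=\mathbb C+\lambda-2\lambda^q$. The fixed dimensions of $\delta$ for $C_p,C_q,K$ are $2,-2,2$. For degree reasons $\varphi^K(x)$ is supported at a single pole, so its value there is $\pm1$.

Let $\beta$ be the degree at that pole, so $\dim\beta^K=0$. By (6.1), $\dim\beta^H<0$ for one of $H=C_p,C_q$. Taking geometric $H$-fixed points gives a class in $H^{\beta^H}_{K/H}(\mathrm{pt};A)$ with fixed-point value $\pm1$. Its image with constant $\mathbb F_{|K/H|}$ coefficients is therefore nonzero. But Lemma 2.1 identifies that group with Borel cohomology in a negative degree, a contradiction.

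An abelian group of composite order contains one of the groups in Cases 1, 3 and 4. This proves (b). ∎

## 7. Proof of Theorem 4

Flag manifolds have the required cell structure up to homotopy, by equivariant Morse theory for a generic height function invariant under a maximal torus.

Let $p$ be the characteristic of $k$, or any prime not dividing $|G|$ in characteristic zero. Put $E=H\underline{\mathbb Z}_{(p)}$, and let $M=C(X;\gamma)$ with these coefficients.

Each component of $X$ is invariant and simply connected, so we may assume $X$ is connected. As in §2, we may then assume $\gamma$ is oriented of dimension $0$. The cells filter $M$ with layers $\Sigma^\alpha E$, where $\alpha$ is oriented and even-dimensional. Using the units (2.1), we may take each $\alpha$ to be an integer combination of the $\lambda_i$.

If $r=0$, the layers are even suspensions of $E$. The attaching maps then vanish and $M$ is free. So assume $r\ge1$. It suffices to show that $M/p$ is free over $E/p=H\underline{\mathbb F}_p$.

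**Step 1: localizations.** Put $e_{-1}=1$. For an $E$-module $N$ define
$$N_i=N[e_{i-1}^{-1},z_i^{-1}]\quad(0\le i\le r),\qquad N_{i,i+1}=N[e_i^{-1},z_i^{-1}]\quad(0\le i<r).$$
The power map shows that $e_{i-1}$ divides $e_i$, and $z_{i+1}$ divides $z_i$ by definition. So there are maps $N_i\to N_{i,i+1}\leftarrow N_{i+1}$.

Since $z_i$ acts invertibly on the cofibre of $e_i$, the module $N[e_{i-1}^{-1}]$ is the homotopy pullback of $N_i\to N_{i,i+1}\leftarrow N[e_i^{-1}]$. Descending induction on $i$ gives two consequences:

- a compatible family of homotopy classes of the $N_i$ lifts to $N$;
- a map that is an equivalence on every $N_i$ is an equivalence.

**Step 2: each $M_i$ is free.** We use the known computation of the homology of representation spheres for cyclic groups, recalled in [BDK, §3]. Applied to $G/\ker\lambda$, it says that the $E$-homology of the spheres $S^{\sum s_j\lambda_j}$, with $s_j\ge0$ and $j<r$, forms the ring
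$$\mathbb Z_{(p)}[e_j,z_j:0\le j<r]\big/\big(p^{r-j}e_j,\ \ e_lz_j-p^{l-j}e_jz_l\ (j<l)\big).$$
Put $x_i=e_i/z_i$ and $y_i=z_{i-1}/e_{i-1}$, with the conventions $y_0=x_r=0$. Localizing shows that $\pi^G_*E_i$ is concentrated in even degrees, and that
$$(\pi^G_*E_i)/p=\mathbb F_p[x_i,y_i]/(x_iy_i),\qquad(\pi^G_*E_{i,i+1})/p=\mathbb F_p[x_i^{\pm1}],$$
where $y_{i+1}=x_i^{-1}$ in the second ring.

For each $j$, one of $e_j,z_j$ is invertible in $E_i$. So the layers of $M_i$ are even integer suspensions of $E_i$. Their attaching maps vanish, and $M_i$ is a free $E_i$-module. Put $\bar M_i=(\pi^G_*M_i)/p$, and define $\bar M_{i,i+1}$ likewise.

**Step 3: compatible bases.** We claim that the $\bar M_i$ have homogeneous bases whose corresponding members agree in $\bar M_{i,i+1}$ up to powers of $x_i$. This is the splitting of equivariant vector bundles on a chain of projective lines (compare [MT]). Here is a direct proof.

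Put $F_i=\bar M_i/(x_i,y_i)$ and $U_i=\bar M_{i,i+1}/(x_i-1)$. The graded free modules $\bar M_i/y_i$ and $\bar M_{i+1}/x_{i+1}$ are the Rees modules of two filtrations of the vector space $U_i$. The associated graded spaces are $F_i$ and $F_{i+1}$.

Choose a complete flag in each graded piece of $F_0$. Inductively, the flags in $F_i$ refine the first filtration of $U_i$ to a complete flag. That flag induces complete flags in the graded pieces of $F_{i+1}$.

Now choose a homogeneous basis of $F_r$ adapted to its flags, and work backwards. Given an adapted basis of $F_{i+1}$, lift each vector within the smallest member of the flag of $U_i$ from which it comes. Each step of that flag accounts for exactly one vector. So the lifts form a basis of $U_i$ adapted to the flag and to the second filtration. This basis projects to an adapted basis of $F_i$.

The resulting bases of the Rees modules glue, because $\bar M_i=\bar M_i/x_i\times_{F_i}\bar M_i/y_i$. This proves the claim.

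**Step 4: gluing.** Let $m_0,\dots,m_r$ be corresponding members of these bases, with $m_{i+1}=x_i^{d_i}m_i$ on the overlaps. The classes
$$m_i\prod_{j<i}e_j^{-d_j}\prod_{i\le j<r}z_j^{-d_j}\in\pi^G_\star(M_i/p)$$
have a common $RO(G)$-degree and agree on the overlaps. By Step 1 they lift to a class of $M/p$.

Doing this for each basis member defines a map from a free $E/p$-module to $M/p$. It is an equivalence on each localization, and hence an equivalence. ∎

## References

[BDK] S. Basu, P. Dey, A. Karmakar, *Equivariant cohomology of projective spaces*, Algebr. Geom. Topol. 25 (2025), 3049–3088.

[BG] S. Basu, S. Ghosh, *Equivariant cohomology for cyclic groups of square-free order*, arXiv:2006.09669.

[BLMPT] A. Beaudry, C. Lewis, C. May, S. Pauli, E. Tatum, *Parametrized $\underline{\mathbb F}_2$-cohomology of $B_{C_2}O(1)$*, arXiv:2607.27398.

[C] S. R. Costenoble, *The $\mathbb Z/p$ ordinary cohomology of $B_GU(1)$*, arXiv:1708.06009; see also arXiv:1312.0926.

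[CH] S. R. Costenoble, T. Hudson, papers on the $C_2$-equivariant ordinary cohomology of $BU(2)$, $BT^2$ and complex quadrics, arXiv:2411.06411, 2411.06470, 2510.26361, 2511.14251.

[CHT] S. R. Costenoble, T. Hudson, S. Tilson, *The $C_2$-equivariant cohomology of complex projective spaces*, arXiv:1811.07355.

[CW] S. R. Costenoble, S. Waner, *Equivariant Ordinary Homology and Cohomology*, Lecture Notes in Math. 2178, Springer, 2016.

[FL] K. K. Ferland, L. G. Lewis, Jr., *The $RO(G)$-graded equivariant ordinary homology of $G$-cell complexes with even-dimensional cells for $G=\mathbb Z/p$*, Mem. Amer. Math. Soc. 167 (2004), no. 794.

[L] L. G. Lewis, Jr., *The $RO(G)$-graded equivariant ordinary cohomology of complex projective spaces with linear $\mathbb Z/p$ actions*, Lecture Notes in Math. 1361, Springer, 1988, 53–122.

[MT] J. Martens, M. Thaddeus, *Variations on a theme of Grothendieck*, Compos. Math. 152 (2016), 62–98.
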